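# Koszul coordinate rings of positroid, projected Richardson and Bott–Samelson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Koszul and linearity theorems for Schubert varieties are extended, in type A and in every characteristic, to all projected Richardson varieties, in particular to positroid varieties, and to all nef line bundles on Bott–Samelson varieties. In characteristic zero, ample line bundles on Bott–Samelson varieties of every type have Koszul section rings. The linearity statement fails in every simple type other than A, and the Koszul statement for nef bundles fails in every exceptional type.

## 1. Introduction

We work over an algebraically closed field $k$, of any characteristic unless stated otherwise. For a line bundle $L$ on a projective variety $Z$, put $R(Z,L)=\bigoplus_{m\ge0}H^0(Z,L^m)$. Let $G$ be semisimple and simply connected, with opposite Borel subgroups $B,B^-$ and Weyl group $W$. On $X=G/B$ we have the line bundles $L(\lambda)$, the Schubert varieties $X_w$, the opposite Schubert varieties $X^v$, and the Richardson varieties $X_w^v=X_w\cap X^v$ for $v\le w$.

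Bögvad [B, Theorems 2 and 3], Inamdar and Mehta [IM] and Bezrukavnikov [Be] showed that the section ring of a Schubert variety in $G/P$ is a Koszul algebra, and that restriction to a Schubert subvariety is 1-linear (see 2.1). Their tool is Frobenius splitting. The standard splitting of $G/P$ is compatible with many more subvarieties. By Knutson, Lam and Speyer [KLS2], the irreducible ones are exactly the *projected Richardson varieties*, that is, the images of the $X_w^v$. In a Grassmannian they are called *positroid varieties*. Our first result covers all of them in type A.

**Theorem 1.** *Suppose that all simple factors of $G$ have type A. Let $\Pi'\subset\Pi$ be projected Richardson varieties in $G/P$, and let $L$ be an effective line bundle on $G/P$. Then $R(\Pi,L)$ is a Koszul algebra, and $R(\Pi,L)\to R(\Pi',L)$ is surjective and 1-linear. In particular, the Plücker coordinate ring of every positroid variety is Koszul.*

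It was known that positroid varieties are defined by linear equations [KLS1, Theorem 5.15], which is the first step of a linear resolution. For Richardson varieties of $G/P$ itself, quadratic straightening laws [LL] give the Koszul property as in [Ch]. On a projected Richardson variety, standardness is a condition on a whole monomial and not on pairs of its factors [KLS2, AGH], so that argument does not apply directly. We know of no earlier Koszul theorem for this class.

The result extends to sequences of flags. Let $\mathcal X_w=G\cdot(\{eB\}\times X_w)\subset X\times X$. For $w_1,\dots,w_r,v\in W$, the set
$$Z(w_1,\dots,w_r;v)=\{(x_1,\dots,x_r)\in X^r:\ x_1\in X_{w_1},\ (x_{j-1},x_j)\in\mathcal X_{w_j}\ (j\ge 2),\ x_r\in X^v\}$$
is called a *chain variety* if it is not empty. Write $p_j$ for its projections to $X$. A line bundle on it is *dominant* if it is isomorphic to $\bigotimes_jp_j^*L(\lambda_j)$ with all $\lambda_j$ dominant.

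For $r=1$ the chain varieties are the Richardson varieties. If the $w_j$ are simple reflections, they include the Bott–Samelson varieties ($v=e$) and the brick varieties of [E]. On a Bott–Samelson variety, dominant means nef [LT].

**Theorem 2.** *Suppose that all simple factors of $G$ have type A. Let $Z'\subset Z$ be chain varieties in $X^r$ and $L=\bigotimes_jp_j^*L(\lambda_j)$, with all $\lambda_j$ dominant. Then $R(Z,L)$ is a Koszul algebra, and $R(Z,L)\to R(Z',L)$ is surjective and 1-linear.*

In the other types we need more positivity. Let $\rho$ be the sum of the fundamental weights $\omega_i$.

**Theorem 3.** *Let $\operatorname{char}k=0$ and let $G$ be arbitrary. Let $L=\bigotimes_jp_j^*L(\lambda_j)$, with all $\lambda_j$ dominant, be a line bundle on a chain variety $Z$. Suppose that $L\otimes p_j^*L(-\rho)$ is dominant whenever $\lambda_j\ne0$. Then $R(Z,L)$ is a Koszul algebra. This applies to every ample line bundle on a Bott–Samelson variety, and to its restriction to a brick variety.*

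Projective normality of Bott–Samelson varieties is due to Lakshmibai, Littelmann and Magyar [LLM].

One would like Theorems 1 and 2 in all types. This is false.

**Theorem 4.** *Let $G$ be simple and not of type A. For some maximal parabolic subgroup $P$ there is a projected Richardson hypersurface $\Pi\subset G/P$ of degree $\delta$, where $\delta=2$ in types B, C, D and $\delta=3,4,3,4,6$ in types $G_2,F_4,E_6,E_7,E_8$. Hence the linearity in Theorem 1 characterizes type A. In the exceptional types $R(\Pi,\mathcal O(1))$ is not quadratic, and some nef line bundle on a Bott–Samelson variety has a non-quadratic section ring.*

The quadric for $\mathrm{Sp}_4$ is in [KLS2, §4], and explicit equations in types $E_6$ and $E_7$ are in [SW].

The positive results rest on a criterion that tests one factor of $L$ at a time. Let $Z$ be a projective variety with morphisms to polarized projective varieties $Y_1,\dots,Y_s$ whose section rings $A_1,\dots,A_s$ are Koszul. Let $N_a$ be the pullback of the polarization of $Y_a$. Put $L=N_1\otimes\dots\otimes N_s$, and let $S$ be the Segre product of the $A_a$. A *monomial* is a product of non-negative powers of the $N_a$. For a line bundle $N$ on $Z$, consider the $A_a$-module
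$$\Gamma_a(N)=\bigoplus_{m\ge0}H^0(Z,N\otimes N_a^m).$$

**Theorem 5.** *Assume that $\Gamma_a(N)$ is generated in degree $0$ for all $a$ and all monomials $N$. Then $S\to R(Z,L)$ is surjective. Moreover:*

*a) If all these modules are linear, then $S\to R(Z,L)$ is 1-linear and $R(Z,L)$ is Koszul.*

*b) If the modules $\Gamma_a(L\otimes N)$ are linear for all $a$ and all monomials $N$, then $R(Z,L)$ is Koszul.*

The proof follows the method of diagonal subalgebras of [CHTV] and [Bl]. A related criterion, with hypotheses in all directions at once, is in [H].

The remaining argument is as follows. The Pieri–Chevalley filtration reduces the hypotheses of Theorem 5 to a statement about one Richardson variety and one fundamental weight. In type A this is a statement about positroid varieties. We prove it by an induction modelled on the Koszul filtrations of [CTV], rotating the reference flag at each step. In the other types we use the Kawamata–Viehweg theorem.

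We do not decide the Koszul property for all nef bundles in types B, C, D, nor Theorem 3 in positive characteristic. The toric statement [B, Theorem 1] is now regarded as a conjecture (see [MO, §4]), and we do not settle it.

## 2.1 Linear modules

Modules are graded in non-negative degrees, with finite-dimensional pieces. For a module $M$ over a standard graded algebra $A$, put
$$\operatorname{reg}_AM=\sup\{j-i:\operatorname{Tor}_i^A(M,k)_j\ne0\}.$$
The module is *linear* if $\operatorname{reg}_AM\le0$. An extension of linear modules is linear. A surjection $A\to R$ is *1-linear* if $R$ is a linear $A$-module, and $A$ is *Koszul* if $k$ is linear.

We use two standard facts [PP, Chapters 2 and 3].

* If $A$ is Koszul, then $\bigoplus_{m\ge0}A_{m+c}$ is linear for every $c\ge0$.
* A Segre product of Koszul algebras is Koszul, and the Segre product of linear modules over the factors is linear over it.

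The next lemma is also well known.

**Lemma 2.1.** *Let $S\to R$ be a surjection with $\operatorname{reg}_SR\le1$. An $R$-module $M$ that is linear over $S$ is linear over $R$. In particular, $R$ is Koszul if $S$ is.*

*Proof.* Use the spectral sequence
$$E^2_{pq}=\operatorname{Tor}^R_p(M,k)\otimes\operatorname{Tor}_q^S(R,k)\Rightarrow\operatorname{Tor}^S_{p+q}(M,k).$$
Suppose that $\operatorname{Tor}_p^R(M,k)=E^2_{p0}$ has a non-zero element of degree $>p$, with $p$ minimal. The differentials map it to subquotients of the $E^2_{p-t,t-1}$, which live in degrees $\le p$. So it survives, contradicting linearity over $S$. ∎

## 2.2 One factor at a time

Let $A=A_1\otimes\dots\otimes A_s$ with its $\mathbb N^s$-grading, the $A_a$ being Koszul. If $M$ is an $\mathbb N^s$-graded $A$-module, fixing all degrees but the $a$-th gives a graded $A_a$-module, which we call an *$a$-line* of $M$. The diagonal $M_\Delta=\bigoplus_mM_{(m,\dots,m)}$ is a module over $S=A_\Delta$.

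**Lemma 2.2.** *If every $a$-line of $M$ is linear over $A_a$, for every $a$, then $M_\Delta$ is linear over $S$.*

*Proof.* Let $F_\bullet$ be the minimal multigraded free resolution of $M$, with syzygies $\Omega_0=M,\Omega_1,\dots$. We show by induction that every line of $\Omega_i$ has regularity $\le i$.

Suppose that this holds for $i$. A minimal generator of $\Omega_i$ is a minimal generator of each line through it. Hence $F_i$ is a sum of modules $A(-b)$ with $\max_ab_a\le i$. The $a$-lines of $F_i$ are sums of modules $A_a(-b_a)$, so they have regularity $\le i$. The sequence $0\to\Omega_{i+1}\to F_i\to\Omega_i\to0$ now gives the assertion for $i+1$.

Put $\beta=\max_ab_a$. Then $A(-b)_\Delta$ is the Segre product of the linear modules $\bigoplus_{m\ge0}(A_a)_{m+\beta-b_a}$, shifted so as to start in degree $\beta$. Therefore $\operatorname{reg}_S(F_i)_\Delta\le i$. Since $(F_\bullet)_\Delta$ resolves $M_\Delta$, the space $\operatorname{Tor}_p^S(M_\Delta,k)$ is filtered by subquotients of the $\operatorname{Tor}^S_{p-i}((F_i)_\Delta,k)$. These live in degrees $\le p$. ∎

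*Proof of Theorem 5.* Put $M=\bigoplus_{b\in\mathbb N^s}H^0(Z,N_1^{b_1}\otimes\dots\otimes N_s^{b_s})$. Its lines are among the $\Gamma_a(N)$, and $M_\Delta=R:=R(Z,L)$. As the lines are generated in degree $0$, the module $M$ is generated by $M_0=k$. Hence $S\to R$ is onto.

Part a) follows from Lemmas 2.2 and 2.1.

For b), apply Lemma 2.2 to $\bigoplus_bH^0(Z,L\otimes N_1^{b_1}\otimes\dots\otimes N_s^{b_s})$. It gives $\operatorname{reg}_SR_+\le1$. Since $R/R_+=k$ is linear over $S$, we get $\operatorname{reg}_SR\le1$, and Lemma 2.1 applies. ∎

## 3. Positroid varieties

Let $G=\mathrm{SL}_n$, and let $\pi:X\to\mathrm{Gr}=\mathrm{Gr}(d,n)$ be the projection. Let $A$ be the Plücker ring, with coordinates $p_\sigma$ indexed by the cosets $\sigma\in W/W_P$. For $Y\subset\mathrm{Gr}$ write $I(Y)\subset A$ for its ideal and $A_Y=A/I(Y)$.

We represent a point of $\mathrm{Gr}$ by a $d\times n$ matrix whose columns are indexed periodically by $\mathbb Z$. A *bounded affine permutation* is a bijection $f$ of $\mathbb Z$ with
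$$f(c+n)=f(c)+n,\qquad c\le f(c)\le c+n,\qquad \sum_{c=1}^n(f(c)-c)=dn.$$
For $a\le b<a+n$ put $r_f(a,b)=\#\{c:\ a\le c\le b<f(c)\}$. We need three known facts.

**(P1)** The positroid varieties $\pi(X_w^v)$ are exactly the sets
$$\Pi_f=\{\text{columns }a,\dots,b\text{ have rank}\le r_f(a,b)\text{ for all }a\le b<a+n\}.$$
Equality holds at a general point of $\Pi_f$ [KLS1, §5, in particular Theorems 5.9 and 5.10]. Thus the cyclic shift of the columns permutes the positroid varieties. The inequalities with $a=1$ define an opposite Schubert variety.

**(P2)** If $Y,Y'$ are unions of positroid varieties, then $I(Y)+I(Y')$ is radical. Indeed, positroid varieties are simultaneously compatibly split [KLS1, Theorem 5.14]. So $Y\cap Y'$ is reduced and $H^1(\mathcal I_{Y\cup Y'}(m))=0$ for $m>0$, in characteristic zero as well by reduction modulo $p$. Compare [Be, 1.7 and 2.1].

**(P3)** The ideal of a union of opposite Schubert varieties is generated by the $p_\sigma$ that vanish on it (Hodge). On the $B^-$-orbit $C_\sigma$ one has $p_\sigma\neq0$ everywhere, and $p_\tau=0$ unless $\tau\ge\sigma$.

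**Lemma 3.1.** *Let $\Pi$ be a positroid variety and $Y=\overline{C_\tau}$ an opposite Schubert variety. The ideal $I(Y)A_\Pi$ has a finite filtration whose quotients are of the form $A_{\Pi''}(-1)$, with $\Pi''$ a positroid variety.*

*Proof.* Write $\Pi=\pi(X_w^v)$. List the $\sigma\not\ge\tau$ as $\sigma_1,\dots,\sigma_t$, with smaller elements first. Put $\mathfrak a_m=I(\Pi)+(p_{\sigma_1},\dots,p_{\sigma_m})$. Then $I(Y)A_\Pi=\mathfrak a_t/\mathfrak a_0$, and
$$\mathfrak a_m/\mathfrak a_{m-1}\cong\bigl(A/(\mathfrak a_{m-1}:p_{\sigma})\bigr)(-1),\qquad \sigma=\sigma_m.$$

The set $\{\sigma_1,\dots,\sigma_{m-1}\}$ is closed downwards. So the remaining orbits form a union of opposite Schubert varieties, and $\mathfrak a_{m-1}$ is radical by (P3) and (P2). Hence $\mathfrak a_{m-1}:p_\sigma$ is the ideal of the closure of $V(\mathfrak a_{m-1})\cap\{p_\sigma\ne0\}$. Since $\sigma$ is minimal among the remaining cosets, this locus is $\Pi\cap C_\sigma$. If it is empty, the quotient is zero.

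Otherwise the coset $\sigma$ contains elements $\ge v$. Among them there is a smallest one, $v'$, by Deodhar's lemma [KLS2, Proposition 2.1]. Therefore
$$X^v\cap\pi^{-1}(C_\sigma)=X^{v'}\cap\pi^{-1}(C_\sigma).$$
It follows that $\Pi\cap C_\sigma=\Pi''\cap C_\sigma$, where $\Pi''=\pi(X_w^{v'})$. As $\Pi''$ is irreducible and contained in $\overline{C_\sigma}$, this non-empty open subset is dense in $\Pi''$. ∎

**Lemma 3.2.** *Let $\Pi\ne\mathrm{Gr}$ be a positroid variety. After a cyclic shift, $\Pi=\Pi^+\cap Y$ as sets, where $\Pi^+\supsetneq\Pi$ is a positroid variety and $Y$ is an opposite Schubert variety.*

*Proof.* Write $\Pi=\Pi_f$. If $f$ were increasing, it would be $c\mapsto c+d$, and $\Pi$ would be $\mathrm{Gr}$. So after a cyclic shift we have $1\le f(1)<f(0)\le n$.

Let $g$ be obtained from $f$ by interchanging the values at $cn$ and $cn+1$, for all $c\in\mathbb Z$. The inequalities above show that $g$ is again a bounded affine permutation.

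An interval $[a,b]$ separates one of the pairs $\{cn,cn+1\}$ only if $a\equiv1$ or $b\equiv0$ modulo $n$. A right endpoint $b\equiv0$ is counted in both $r_f(a,b)$ and $r_g(a,b)$, because $f(0)$ and $f(1)$ are positive. Hence $r_g(a,b)=r_f(a,b)$ unless $a\equiv1$. The difference $r_g(1,b)-r_f(1,b)$ is $1$ for $f(1)\le b<f(0)$, and $0$ otherwise.

Take $\Pi^+=\Pi_g$, and let $Y$ be defined by the inequalities of $f$ with $a=1$. The assertion follows from (P1). ∎

**Proposition 3.3.** *For every positroid variety $\Pi$, the $A$-module $A_\Pi$ is linear.*

*Proof.* We show that $\operatorname{Tor}_i^A(A_\Pi,k)$ is concentrated in degree $i$ for all $\Pi$. We use induction on $i$, and for fixed $i$ descending induction on $\dim\Pi$. The cases $i=0$ and $\Pi=\mathrm{Gr}$ are clear.

The cyclic shift induces an automorphism of $A$, so we may take $\Pi^+$ and $Y$ as in Lemma 3.2. By (P2), the kernel of $A_{\Pi^+}\to A_\Pi$ is $J=I(Y)A_{\Pi^+}$. Consider the exact sequence
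$$\operatorname{Tor}_i^A(A_{\Pi^+},k)\to\operatorname{Tor}_i^A(A_\Pi,k)\to\operatorname{Tor}_{i-1}^A(J,k).$$
The left term lies in degree $i$ because $\dim\Pi^+>\dim\Pi$. The right term lies in degree $i$ by Lemma 3.1 and the case $i-1$. ∎

## 4.1 Reduction to Richardson varieties

Now $G$ is arbitrary. A sheaf is *acyclic* if it has no higher cohomology. For dominant $\lambda$, the bundle $L(\lambda)$ is acyclic on $X_w^v$, and every section of it on $X_w^v$ extends to $X$ [BL, Proposition 1].

Let $Z^0$ be a variety with a $B$-action and an equivariant map $p:Z^0\to X$. The induced map $G\times^BZ^0\to X$ is equivariant, so it is a locally trivial fibration with integral fibre. Restrict it to the open subset $U^-\times Z^0$, where $U^-$ is the unipotent radical of $B^-$. As $X^v$ is stable under $U^-$, we find that the scheme $p^{-1}(X^v)$ is integral or empty, and that $Lp^*\mathcal O_{X^v}$ is its structure sheaf. This applies to $Z^0=Z(w_1,\dots,w_r;e)$, and in particular to $Z^0=X_w$.

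Call an object of $D^b(X)$ *filtered* if it is an iterated extension of sheaves $\mathcal O_{X_u}$. Call it *oppositely filtered* if the same holds with the $\mathcal O_{X^u}$.

**Lemma 4.1.** *Both classes are stable under tensor product with $L(\lambda)$ for dominant $\lambda$. They are also stable under $F\mapsto Rq_*p^*F$, where $p,q$ are the two projections $\mathcal X_w\to X$, in either order.*

*Proof.* The operations commute with translation by the longest element $w_0$, so it suffices to treat filtered objects. The Pieri–Chevalley filtration of Mathieu [Ma] and Littelmann–Seshadri [LS] says that $L(\lambda)\otimes\mathcal O_{X_u}$ is filtered. The second operation sends $\mathcal O_{X_u}$ to the structure sheaf of the Schubert variety of the Demazure product of $u$ with $w$ or $w^{-1}$ [BK, Chapter 3]. ∎

Let $P_i$ be the maximal parabolic subgroup belonging to $\omega_i$, and let $A^{(i)}=R(G/P_i,L(\omega_i))$. This algebra is Koszul [Be, IM]. For dominant $\mu$ put
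$$M_w^v(\mu,i)=\bigoplus_{m\ge0}H^0(X_w^v,L(\mu+m\omega_i)).$$
Since sections extend to $X$, the module $M_w^v(0,i)$ is the quotient of $A^{(i)}$ by the ideal of the image of $X_w^v$ in $G/P_i$.

**Proposition 4.2.** *Let $N$ be a dominant line bundle on a chain variety $Z$, and let $\mu$ be dominant. For all $i$ and $j$, the $A^{(i)}$-module*
$$\bigoplus_{m\ge0}H^0\bigl(Z,N\otimes p_j^*L(\mu+m\omega_i)\bigr)$$
*has a finite filtration whose quotients are modules $M_{u}^{u'}(\mu,i)$.*

*Proof.* Let $Z=Z(w_1,\dots,w_r;v)$. The variety $Z(w_1,\dots,w_r;e)$ is the iterated fibre product of $X_{w_1}$ and the $\mathcal X_{w_l}$, and each $\mathcal X_{w_l}$ is flat over both factors. We saw above that intersecting with $p_r^{-1}(X^v)$ creates no higher Tor.

Forget the coordinates $x_r,\dots,x_{j+1}$ and $x_1,\dots,x_{j-1}$ one at a time. Flat base change and the projection formula give
$$Rp_{j*}N=F\otimes^{L}F',$$
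where $F$ is obtained from $\mathcal O_{X_{w_1}}$, and $F'$ from $\mathcal O_{X^v}$, by the operations of Lemma 4.1. Thus $F$ is filtered and $F'$ is oppositely filtered.

Now $\mathcal O_{X_u}\otimes^L\mathcal O_{X^{u'}}$ is $\mathcal O_{X_u^{u'}}$ or zero. So $Rp_{j*}N$ is a sheaf with a filtration by structure sheaves of Richardson varieties. These are acyclic after twisting by $L(\mu+m\omega_i)$, so the filtration passes to sections. ∎

## 4.2 A vanishing theorem in characteristic zero

**Proposition 4.3.** *If $\operatorname{char}k=0$, then $M_w^v(\rho,i)$ is linear over $A^{(i)}$.*

*Proof.* Write $F(m)=F\otimes L(m\omega_i)$.

*First step.* The minimal resolution of $k$ over $A^{(i)}$ is $G$-equivariant, with terms $T_t\otimes A^{(i)}(-t)$. Sheafifying it and pulling back to $X$ gives homogeneous vector bundles $K_0=\mathcal O,K_1,K_2,\dots$ and exact sequences
$$0\to K_t\to T_t\otimes\mathcal O\to K_{t-1}(1)\to0.$$

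Let $F$ be a sheaf with $F(m)$ acyclic for all $m\ge0$, and let $M=\bigoplus_{m\ge0}H^0(F(m))$. For $m\ge1$,
$$\operatorname{Tor}_t(M,k)_{t+m}=\operatorname{coker}\bigl(T_{t+1}\otimes H^0(F(m-1))\to H^0(F\otimes K_t(m))\bigr)=H^1(F\otimes K_{t+1}(m-1)).$$
Also $H^q(F\otimes K_t(m))=H^{q-1}(F\otimes K_{t-1}(m+1))$ for $q\ge2$, $t\ge1$ and $m\ge0$. Hence $M$ is linear if and only if $F\otimes K_t(m)$ is acyclic for all $t,m\ge0$.

Fix $E=K_t(m)$. The theorem on Schubert varieties [Be, Theorem 2.2] now says that $E$ is acyclic on every $X_u$. We must show that $E\otimes L(\rho)$ is acyclic on $Y=X_w^v$.

*Second step.* For $u\in W$ and dominant $\nu$, let $P(u,\nu)=H^0(X_u,L(\nu))$. Let $Q(u,\nu)$ be the submodule of sections that vanish on the boundary of $X_u$. We use van der Kallen's criterion [vdK]: a finite-dimensional $B$-module $V$ with $H^1(B,V\otimes P(u,\nu))=0$ for all $u,\nu$ has a filtration whose quotients are modules $Q(u,\nu)$.

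Let $V$ be the fibre of $E$ at $eB$. The homogeneous bundle $\mathcal P$ with fibre $P(u,\nu)$ is obtained from $\mathcal O_X$ by the two operations of Lemma 4.1, so it is filtered. Hence $E\otimes\mathcal P$ is acyclic. In characteristic zero this gives
$$H^1(B,V\otimes P(u,\nu))=H^1(X,E\otimes\mathcal P)^G=0.$$
So it suffices to show that $\mathcal Q\otimes L(\rho)$ is acyclic on $Y$, where $\mathcal Q$ is the homogeneous bundle with fibre $Q(u,\nu)$.

*Third step.* Let $Z_u\to X_u$ be a Bott–Samelson resolution and $\mathcal Z=G\times^BZ_u$. Let $p:\mathcal Z\to X$ be the bundle projection, $q:\mathcal Z\to X$ the map to the last flag, and $\partial$ the boundary divisor. Then $\mathcal Q=p_*(q^*L(\nu)(-\partial))$. The relative canonical bundle is
$$\omega_p=\mathcal O(-\partial)\otimes p^*L(\rho)\otimes q^*L(-\rho)$$
(the equivariant form of [BK, Proposition 2.2.2]). Therefore
$$\mathcal Q\otimes L(\rho)=p_*D,\qquad D=\omega_p\otimes q^*L(\nu+\rho).$$
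The bundle $q^*L(\nu+\rho)$ is nef and big on the fibres of $p$, so $D$ is acyclic on them. Consequently the cohomology of $\mathcal Q\otimes L(\rho)$ on $Y$ is the cohomology of $D$ on $\mathcal Y=p^{-1}(Y)$.

By Kumar and Schwede [KS], there is an effective $\mathbb Q$-divisor $\Delta$ such that $(Y,\Delta)$ is Kawamata log terminal and $-(K_Y+\Delta)$ is ample. Since $p$ is smooth, $(\mathcal Y,p^*\Delta)$ is Kawamata log terminal. Moreover
$$D-(K_{\mathcal Y}+p^*\Delta)=-p^*(K_Y+\Delta)+q^*L(\nu+\rho).$$
This is the pullback of an ample class under the generically finite map $(p,q):\mathcal Y\to Y\times X$, so it is nef and big. The Kawamata–Viehweg theorem shows that $D$ is acyclic on $\mathcal Y$. ∎

## 5. Remaining proofs

Let $L=\bigotimes_jp_j^*L(\lambda_j)$ be a line bundle on a chain variety $Z$, with all $\lambda_j$ dominant. If all $\lambda_j$ vanish, the section ring is $k[t]$. Otherwise write each $\lambda_j$ as a sum of fundamental weights, with repetitions. This expresses $L$ as $N_1\otimes\dots\otimes N_s$, where each $N_a=p_j^*L(\omega_i)$ is pulled back from some $G/P_i$.

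Every monomial $N$ is dominant. By Proposition 4.2, $\Gamma_a(N)$ is filtered by the cyclic modules $M_u^{u'}(0,i)$, so it is generated in degree $0$. By Theorem 5, *the map $S\to R(Z,L)$ is surjective in every type and characteristic.*

*Proof of Theorem 2.* In type A each $G/P_i$ is a Grassmannian, and $M_u^{u'}(0,i)$ is the coordinate ring of a positroid variety. By Proposition 3.3 all $\Gamma_a(N)$ are linear. Theorem 5 a) shows that $R(Z,L)$ is Koszul, and that $R(Z,L)$ and $R(Z',L)$ are both 1-linear quotients of $S$. By Lemma 2.1, $R(Z',L)$ is linear over $R(Z,L)$. ∎

*Proof of Theorem 1.* The pullback of $L$ to $X$ is $L(\lambda)$ with $\lambda$ dominant. Each projected Richardson variety is the image of some $X_w^v$ whose structure sheaf pushes forward to its own [KLS2, Theorem 4.5]. By the preceding proof with $r=1$, both $R(\Pi,L)$ and $R(\Pi',L)$ are 1-linear quotients of $S$. Apply Lemma 2.1 again. ∎

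*Proof of Theorem 3.* Let $N_a=p_j^*L(\omega_i)$, so that $\lambda_j\ne0$. For each monomial $N$, the bundle $L\otimes N\otimes p_j^*L(-\rho)$ is dominant. By Proposition 4.2, $\Gamma_a(L\otimes N)$ is filtered by modules $M_u^{u'}(\rho,i)$. These are linear by Proposition 4.3, so Theorem 5 b) applies.

Now let $w_j=s_{i_j}$ be simple reflections, and put $\mathcal O_j=p_j^*L(\omega_{i_j})$. The ample bundles on the Bott–Samelson variety are the $\bigotimes_j\mathcal O_j^{m_j}$ with all $m_j\ge1$ [LT]. The bundle $p_j^*L(\omega_i)$ equals $\mathcal O_l$, where $l\le j$ is the last index with $i_l=i$, and it is trivial if there is no such index. So $p_j^*L(\rho)$ is a product of distinct $\mathcal O_l$. Hence every ample bundle satisfies the hypothesis, and so does its restriction to $Z(w_1,\dots,w_r;v)$. ∎

*Proof of Theorem 4.* Let $P=P_i$, let $w_P$ be the longest element of $W_P$, and put $w=w_0w_P$. The map $\pi:X_w\to G/P$ is birational and $B$-equivariant. It is therefore an isomorphism over the union $\Omega$ of the $B$-orbits of codimension $\le1$.

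For $l\ne i$ we have $s_l\le w$, and $X_w^{s_l}$ is a prime divisor of class $L(\omega_l)$ on $X_w$ which meets the open orbit. Its image $\Pi$ is a hypersurface in $G/P$. We compute its degree $\delta$.

Put $\alpha=-w_0\alpha_i$ and $\beta=w_P\alpha_i$, so that $w^{-1}\alpha=-\beta$. Let $C\subset X_w$ be the closure of the orbit of $wB$ under the root subgroup of $\alpha$. It joins $wB$ to $s_\alpha wB$, so it lies over $\Omega$. The degree of $L(\nu)$ on $C$ is $\langle\nu,\beta^\vee\rangle$. Since $\langle\omega_i,\beta^\vee\rangle=1$, the curve $\pi(C)$ is a line. Hence
$$\delta=\langle\omega_l,\,w_P\alpha_i^\vee\rangle.$$

Let $\theta$ be the highest root of the dual root system. The group $W_P$ is transitive on the coroots of a given length with $\alpha_i^\vee$-coefficient $1$ [ABS], and $w_P\alpha_i^\vee$ is the $W_P$-dominant element of its orbit. We choose $i$ as follows.

* In types B, C, D, $E_6$ and $E_7$, take $\omega_i$ minuscule. Then $w_P\alpha_i^\vee=\theta$.
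* In types $G_2$, $F_4$ and $E_8$, take for $\alpha_i^\vee$ the simple coroot that is not orthogonal to $\theta$. Then $w_P\alpha_i^\vee=\theta-\alpha_i^\vee$.

In each case the largest coefficient of $\theta$ occurs at some $l\ne i$. This choice of $l$ gives the stated value of $\delta$.

Thus $R(\Pi,\mathcal O(1))=M_w^{s_l}(0,i)=A^{(i)}/(f)$ with $\deg f=\delta\ge2$, which is not a 1-linear quotient. If $\delta\ge3$, it is a proper quotient of $A^{(i)}$ that agrees with $A^{(i)}$ in degrees $\le2$. So it is not quadratic.

Finally let $\delta\ge3$, and consider
$$Z=Z(w_0,w,s_lw_0;e),\qquad L=p_1^*L(\rho)\otimes p_2^*L(\omega_i)\otimes p_3^*L(\rho).$$
The image of $Z$ in $X\times G/P\times X$ is $G$-stable, and its fibre over $(eB,w_0B)$ is $\Pi$. The section ring of $X\times G/P\times X$ surjects onto $R(Z,L)$, because $S$ does. The kernel is non-zero, since the image of $Z$ is a proper subvariety.

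An element of degree $m<\delta$ of the kernel restricts, on each fibre over the open $G$-orbit of $X\times X$, to a section of $\mathcal O(m)$ that vanishes on a translate of $\Pi$. So it is zero. As before, $R(Z,L)$ is not quadratic.

The variety $Z$ is normal. Concatenating reduced words for $w_0$, $w$ and $s_lw_0$ gives a Bott–Samelson variety that maps birationally onto it. The pullback of $L$ is nef and has the same section ring. ∎
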